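\documentclass[11pt,a4paper]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=2.3cm]{geometry}
\usepackage{tcolorbox}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Conn}{\textsc{$k$-Shrinking to Connectivity}\xspace}
\newcommand{\Acyc}{\textsc{Min $k$-Shrinking to Acyclicity}\xspace}

\title{Disk Scaling without Grid Minors:\\ A Simple Subexponential Algorithm for Shrinking to Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A geometric intersection graph can be modified by rescaling the objects that represent it. In \Conn, we are given $n$ unit disks and ask whether at least $k$ of them can be shrunk to radius $\alpha$ with the intersection graph staying connected. Fomin, Golovach, Inamdar, Saurabh and Zehavi solved this problem in time $(k/\alpha)^{\Oh(k^{3/4}/\alpha^2)}\cdot n^{\Oh(1)}$, using branching on cliques, an analysis of the areas enclosed by closed walks, and a geometric strengthening of a grid-minor theorem.

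We give a short proof that needs none of these. Two exchange arguments confine an optimal solution to $\Oh(k)$ disks, after which the planar separator theorem suffices. The running time improves to $k^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$, independently of $\alpha$. The proof also yields a polynomial kernel, answering a question of Fomin et al.
\end{abstract}

\section{Introduction}

Graph modification problems ask whether a given number of operations can produce a graph with a desired property. For the intersection graph of a set of disks, a natural operation is to change a radius. Fomin, Golovach, Inamdar, Saurabh and Zehavi~\cite{FGISZ} began the parameterized study of this operation. Their main theorem is a subexponential FPT algorithm for shrinking many disks while preserving connectivity. The problem resists the usual bidimensionality argument, because a graph can have an arbitrarily large grid minor and still admit no shrinking at all. Much of their proof is devoted to this obstacle, which suggests a question.

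\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
Is there a subexponential algorithm that never has to examine a grid minor?
\end{tcolorbox}

We show that there is, and that it is both simpler and faster.

\subsection{Disk Scaling and Related Work}

The motivation comes from topology control~\cite{Santi}. A disk models the range of a transmitter, and one wants many transmitters to run at low power without disconnecting the network.

\paragraph{Recent work on disk scaling.}
Besides connectivity, Fomin et al.~\cite{FGISZ} treat edgeless and acyclic target graphs. Depian and Sommer~\cite{DS} let the new radii range over an interval, and show that expanding at most $k$ disks to achieve connectivity is W[1]-hard. For shrinking they quote the theorem of~\cite{FGISZ}, of which we know no other proof.

\paragraph{Earlier ideas used here.}
From~\cite{FGISZ} we take the notion of a shrinkable disk and the insight that an optimal solution shrinks nearly all of any clique. Listing a constant number of vertices per clique in a dynamic program follows the treatment of \textsc{Connected Dominating Set} by de Berg et al.~\cite{dBetal}. Starting from a greedy solution and shortening paths of degree-two vertices are standard kernelization techniques~\cite{Book}. Power diagrams were used to study the connectivity of disks in~\cite{IIM,Eppstein}. Transferring a tree decomposition from a planar graph to objects of bounded overlap is also well known~\cite{FLS,ACO}. We prove what we need of each.

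\subsection{Problem Definition}

Let $P$ be a set of $n$ points in the plane and let $\alpha\in[0,1]$. For $R\subseteq P$, let $G_R$ be the intersection graph of the closed disks centered at $P$, where the points of $R$ have radius $\alpha$ and the others have radius $1$. We identify its vertices with $P$ and write $G=G_\emptyset$. We call $R$ a \emph{solution} if $G_R$ is connected, and an \emph{optimal solution} if it is a solution of maximum size.

\begin{tcolorbox}[colback=white,colframe=gray!75!black]
\Conn
\begin{description}
\item[Input:] A finite set $P\subset\mathbb R^2$, a number $\alpha\in[0,1]$, and an integer $k\ge0$.
\item[Task:] Decide whether some solution has at least $k$ points.
\end{description}
\end{tcolorbox}

\section{Overview of the Technical Results}

\paragraph{Connectivity.}
Theorem~3 of~\cite{FGISZ} gives the bound $(k/\alpha)^{\Oh(k^{3/4}/\alpha^2)}\cdot n^{\Oh(1)}$. We prove the following stronger statement.

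\begin{restatable}{theorem}{mainthm}\label{thm:main}
\Conn can be solved deterministically in time $k^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$, where the hidden constants do not depend on $\alpha\in[0,1]$.
\end{restatable}

The algorithm of~\cite[Section~7.3]{FGISZ} is recursive. It branches on each large clique and deletes most of it, keeping certain representatives. It then seeks a grid minor whose cycles enclose properly nested areas, which requires an extension of the grid theorem of~\cite{FLPSZ}. Two lemmas on closed walks either delete an enclosed part of the instance or produce a large solution. Dynamic programming handles the case where no such grid exists.

Our algorithm does not branch and never deletes a disk. It starts with a greedy maximal solution $S$, which has fewer than $k$ points unless we are already done. By maximality, every disk that can be shrunk on its own lies on a Steiner tree for $S$ and its neighbors. This tree consists of $\Oh(k)$ paths, and on each path only a constant number of disks matter. So there are $\Oh(k)$ candidates for shrinking. Their interaction is described by a planar graph on $\Oh(k)$ vertices, which has treewidth $\Oh(\sqrt k)$ simply because it is small. Dynamic programming finishes the job.

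\paragraph{Further results.}
The candidate set gives a polynomial kernel (Corollary~\ref{cor:kernel}), which was asked for in the conclusion of~\cite{FGISZ}. Restricting to candidates also shortens the proof of the second main algorithmic result of that paper, its Theorem~8 on \Acyc. The dependence on $k$ there improves from $2^{\Oh(k^3\log k)}$ to $k^{\Oh(k)}$ (Theorem~\ref{thm:acyc}).

\section{Outline}

Section~\ref{sec:prelim} fixes notation and states the planar separator bound. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:further} gives the two further results, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Points, disks and cells.}
We write $|pq|$ for Euclidean distance and $D(p,r)$ for the closed disk with center $p$ and radius $r$. As in~\cite{FGISZ}, we work in the Real RAM model. Partition the plane into a grid of half-open squares of side $1/2$, called \emph{cells}. Two points in the same cell are at distance less than $1$. The points within distance $2$ of a point of a cell $c$ lie in the $9\times9$ block of cells centered at $c$.

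\paragraph{Solutions.}
If $R\subseteq R'$, then $G_{R'}$ is a spanning subgraph of $G_R$. Hence every subset of a solution is a solution. A point $p$ is \emph{shrinkable} if $\{p\}$ is a solution. Every point of a solution is shrinkable.

\paragraph{Treewidth.}
A \emph{tree decomposition} of a graph assigns a \emph{bag} of vertices to each node of a tree. Each edge must lie in some bag, and the bags containing any given vertex must form a nonempty subtree. Its \emph{width} is the largest bag size minus one. In polynomial time it can be made \emph{nice} without increasing the width~\cite[Chapter~7]{Book}. This means that the root and the leaves have empty bags, and every internal node introduces a vertex, forgets a vertex, or joins two children having the same bag as itself. We use the planar separator theorem in the following standard form.

\begin{proposition}[\cite{LT}; see also \cite{Bod}]\label{prop:planar}
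Given a planar graph on $N$ vertices, a tree decomposition of width $\Oh(\sqrt N)$ can be computed in polynomial time.
\end{proposition}

\section{Subexponential FPT Algorithm for \texorpdfstring{\Conn}{k-Shrinking to Connectivity}}\label{sec:main}

If $G$ is disconnected, there is no solution, so we assume that $G$ is connected. After a translation all coordinates then lie in $[-2n,2n]$, and the cell of each point can be found in polynomial time.

\medskip\noindent\textbf{Crowded Cells.}
Let $\lambda=162$.

\begin{lemma}\label{lem:cell}
Every optimal solution contains all but at most $\lambda$ points of $P$ in each cell.
\end{lemma}

\begin{proof}
Let $R$ be optimal and let $c$ be a cell meeting $P$. Call a cell $c'$ \emph{near} if there are $p\in P\cap c$ and $q\in P\cap c'$ with $|pq|\le2$. We allow $p=q$, so $c$ itself is near. Choose one such pair for each of the at most $81$ near cells, and let $A$ be the set of chosen points. Put
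\[R'=\bigl(R\cup(P\cap c)\bigr)\setminus A.\]
In $G_{R'}$ each point of $A$ has radius $1$, so it is adjacent to every other point of its cell. The chosen pairs link every near cell to $c$. Thus all points in near cells lie in one component of $G_{R'}$. An edge of $G_R$ that is missing from $G_{R'}$ has an end in $c$, and so both its ends lie in this component. Therefore $R'$ is a solution, and $|R|\ge|R'|\ge|R|+|(P\cap c)\setminus R|-\lambda$.
\end{proof}

Call the instance \emph{sparse} if $\sum_c\max\{0,|P\cap c|-\lambda\}<k$. By Lemma~\ref{lem:cell}, an instance that is not sparse is a yes-instance. In a sparse instance, any $m$ cells contain at most $\lambda m+k$ points of $P$, which gives the following.

\begin{observation}\label{obs:sparse}
In a sparse instance, only $\Oh(k)$ points of $P$ lie within distance $5$ of any given set of $\Oh(k)$ points.
\end{observation}

\medskip\noindent\textbf{Reduction to $\Oh(k)$ Candidates.}
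This is the main step.

\begin{lemma}\label{lem:cand}
Given a sparse instance and an inclusion-maximal solution $S$ with $0<|S|<k$, one can compute in polynomial time a set $C\subseteq P$ of size $\Oh(k)$ that contains an optimal solution.
\end{lemma}

\begin{proof}
Let $T$ consist of $S$ and its neighbors in $G$. By Observation~\ref{obs:sparse}, $|T|=\Oh(k)$. Take a spanning tree of $G_S$ and repeatedly delete leaves outside $T$. Call the resulting tree $F$, and let $B$ consist of $T$ and the vertices of degree at least $3$ in $F$. Then $|B|\le2|T|$, and $F-B$ is a disjoint union of at most $|B|$ paths, which we call \emph{threads}. If $p$ lies on a thread, then $F-p$ has two components, the \emph{sides} of $p$.

\begin{claim}\label{cl:sides}
\begin{enumerate}
\item[(a)] If $X$ is a solution, then every component of $G_{S\cup X}$ meets $T$.
\item[(b)] Every shrinkable point $p\notin B$ lies on a thread, and its sides lie in different components of $G_{S\cup\{p\}}$.
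\item[(c)] Two points of a solution that lie on the same thread are consecutive on it.
\end{enumerate}
\end{claim}

\begin{proof}
(a) From any point outside $T$, follow a path of the connected graph $G_X$ until it first reaches $T$. This path avoids $S$, so it is present in $G_{S\cup X}$.

(b) By the maximality of $S$, the graph $G_{S\cup\{p\}}$ is disconnected. By (a), at least two of its components meet $T$, and hence meet its subgraph $F-p$. So $F-p$ is disconnected. Thus $p$ lies on $F$, hence on a thread, and its two sides lie in different components.

(c) Suppose that a solution contains points $p,q$ of a thread, with a vertex $v$ strictly between them. By (a), $v$ is connected in $G_{S\cup\{p,q\}}$ to some $t\in T$. The $v$--$t$ path of $F$ passes through $p$ or $q$, say $p$. Then $v$ and $t$ lie on different sides of $p$ but are connected in $G_{S\cup\{p\}}$, contrary to (b).
\end{proof}

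Consider a thread $Q$ that contains a shrinkable point. Let $a$ and $b$ be its first and last shrinkable points, possibly equal, and let $I$ be the set of its vertices strictly between them. Let $Y$ be a largest solution contained in $I$. By (c), $|Y|\le2$, so $Y$ can be found in polynomial time.

\begin{claim}\label{cl:exchange}
If $R$ is a solution such that $X=R\cap V(Q)$ is a nonempty subset of $I$, then $R'=(R\setminus X)\cup Y$ is a solution and $|R'|\ge|R|$.
\end{claim}

\begin{proof}
Since $X$ is a solution contained in $I$, we have $|Y|\ge|X|$, and so $|R'|\ge|R|$.

Let $W$ be the vertex set of the component of $G-\{a,b\}$ containing $I$. We first show that $W\cap V(F)=I$. If not, take a shortest path in $G[W]$ from $I$ to $V(F)\setminus I$. Only its last vertex can lie in $T$, so it avoids $S$. It also avoids $a$ and $b$, so it is present in both $G_{S\cup\{a\}}$ and $G_{S\cup\{b\}}$. But its ends lie on different sides of $a$ or of $b$, contrary to (b).

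Put $W^+=W\cup\{a,b\}$. All shrinkable points lie on $F$, so
\[S\cap W^+=\emptyset,\qquad R\cap W^+=X,\qquad R'\cap W^+=Y.\]
Take $x\in X$. Then $G_R[W^+]$ is a subgraph of $G_{S\cup\{x\}}$, and by (b) it has no $a$--$b$ path. A path can enter and leave $W$ only through $a$ and $b$. Hence no path of $G_R$ with both ends outside $W$ visits $W$, and $G_{R'}-W=G_R-W$ is connected. Finally, $G_Y$ is connected, so every point of $W$ reaches $a$ or $b$ within $G_Y[W^+]=G_{R'}[W^+]$. Thus $G_{R'}$ is connected.
\end{proof}

Let $C$ consist of $B$ and, for each such thread $Q$, the points $a$ and $b$, their neighbors on $Q$, and the points of $Y$. Then $|C|\le9|B|=\Oh(k)$.

Let $R$ be an optimal solution. By (b), its points outside $B$ lie on threads. Consider a thread $Q$ that meets $R$. If $R$ contains $a$ or $b$, then $R\cap V(Q)\subseteq C$ by (c). Otherwise Claim~\ref{cl:exchange} replaces $R\cap V(Q)$ by $Y\subseteq C$, preserving optimality and changing nothing outside $Q$. Treating the threads in turn yields an optimal solution contained in $C$.
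\end{proof}

\medskip\noindent\textbf{Bounding the Treewidth.}
Fix the set $C$ of Lemma~\ref{lem:cand}. We shrink all of $C$, and will then restore as few disks as possible. Let $r(q)=\alpha$ for $q\in C$ and $r(q)=1$ for $q\in P\setminus C$. An \emph{island} is a connected component of the plane set $\bigcup_{q\in P}D(q,r(q))$. For each cell $c$ meeting $C$, fix a point $p_c\in C\cap c$ and call $D(p_c,2)$ the \emph{zone} of $c$. It contains every unit disk centered in $c$. Let $\Gamma$ be the intersection graph of all islands and zones.

\begin{lemma}\label{lem:tw}
A tree decomposition of $\Gamma$ of width $\Oh(\sqrt k)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
We use the power diagram of the disks. For $q\in P$, let $\pi_q(x)=|xq|^2-r(q)^2$. The \emph{tile} of $q$ is the set of points $x$ with $\pi_q(x)\le\pi_{q'}(x)$ for all $q'\in P$. For $q'\ne q$ the function $\pi_q-\pi_{q'}$ is affine and nonconstant. So the tiles are intersections of closed half-planes, are computable in polynomial time, and have disjoint interiors. Discard those with empty interior; the rest still cover the plane. Let $\Delta$ be the planar dual, in which two tiles are adjacent if they share a boundary segment.

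For an island or zone $v$, let $\sigma(v)$ be the set of tiles that meet it. The tiles containing any one point induce a connected subgraph of $\Delta$. Since $v$ is connected and the tiles are closed, $\sigma(v)$ does so too. We need two facts.
\begin{enumerate}
\item[(i)] \emph{Each tile meets at most one island.} If the tile of $q$ meets an island at $x$, then $\pi_q(x)=\min_{q'}\pi_{q'}(x)\le0$. So $x\in D(q,r(q))$, and the island is the one containing $q$.
\item[(ii)] \emph{Each tile meets $\Oh(1)$ zones, and the set $M$ of tiles meeting some zone has size $\Oh(k)$.} If the tile of $q$ meets $D(p_c,2)$ at $x$, then $|xq|^2-1\le\pi_q(x)\le\pi_{p_c}(x)\le4$. So $|qp_c|\le\sqrt5+2<5$. This leaves $\Oh(1)$ choices of $c$ for each $q$, and Observation~\ref{obs:sparse} bounds $|M|$.
\end{enumerate}

By (i), the sets $\sigma(v)$ of the islands are disjoint. Within each of them that meets $M$, repeatedly contract an edge from a vertex outside $M$ into a vertex of $M$, until only vertices of $M$ remain in it. Then delete all other vertices outside $M$. The result is a planar graph $\Pi\supseteq\Delta[M]$ with vertex set $M$. In $\Pi$, every nonempty set $\sigma(v)\cap M$ is connected, whether $v$ is an island or a zone.

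Apply Proposition~\ref{prop:planar} to $\Pi$, and in every bag replace each tile by the $\Oh(1)$ islands and zones that meet it. The bags now have size $\Oh(\sqrt k)$. Those containing $v$ form a subtree, because $\sigma(v)\cap M$ is connected. If $uv$ is an edge of $\Gamma$, then $u$ or $v$ is a zone. A tile containing a point of $u\cap v$ is therefore in $M$, and so $u$ and $v$ share a bag. In particular, a vertex that lies in no bag is isolated, and we give it a bag of its own.
\end{proof}

\medskip\noindent\textbf{Dynamic Programming.}
It remains to run the usual dynamic program for connectivity problems.

\begin{lemma}\label{lem:dp}
Given $C$, the size of an optimal solution can be computed in time $k^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
An \emph{option} for the zone of $c$ is a set $X_c\subseteq C\cap c$ of at most $\lambda$ points, to be restored to radius $1$. Its \emph{cost} is $|X_c|$ and its \emph{shape} is $\{p_c\}\cup\bigcup_{p\in X_c}D(p,1)$. The shape lies in the zone, and it is connected because each of its disks contains $p_c$. An island has a single option, of cost $0$, whose shape is the island itself. As $k\ge2$, each vertex of $\Gamma$ has at most $(|C|+1)^\lambda=k^{\Oh(1)}$ options.

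Choose an option for every vertex and put $R=C\setminus\bigcup_cX_c$. The chosen shapes have the same union as the disks of $G_R$. Finitely many nonempty compact connected sets have a connected union if and only if their intersection graph is connected. Hence $R$ is a solution if and only if the intersection graph of the shapes, a spanning subgraph of $\Gamma$, is connected. By Lemmas~\ref{lem:cell} and~\ref{lem:cand}, some optimal solution arises in this way. Its size is therefore $|C|$ minus the least cost of a connected choice.

To find that cost, fix a vertex $v_0$ of $\Gamma$. Use Lemma~\ref{lem:tw} to obtain a nice tree decomposition of $\Gamma-v_0$ of width $\Oh(\sqrt k)$, and add $v_0$ to every bag. At a node, consider those choices of options for the vertices appearing in its subtree for which every component of the intersection graph of the shapes contains a vertex of the bag. The \emph{state} of such a choice consists of the options of the bag's vertices and the partition of the bag induced by the components. We compute the least cost of each state from the leaves upward.
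\begin{itemize}
\item \textbf{Leaf.} There is one state for each option of $v_0$.
\item \textbf{Introduce $v$.} Try each option of $v$ and add its cost. Merge $\{v\}$ with all classes containing a vertex whose shape meets that of $v$.
\item \textbf{Forget $v$.} Discard the states in which $\{v\}$ is a class, and remove $v$ from the others.
\item \textbf{Join.} For two states with the same options, take the finest common coarsening of their partitions. Add their costs, counting the bag only once.
\end{itemize}
These rules are correct because every intersection of shapes is an edge of $\Gamma$, and each bag separates the vertices forgotten below it from the rest of $\Gamma$. The root has bag $\{v_0\}$, so its smallest entry is the required cost. Each node has $(k^{\Oh(1)}\sqrt k)^{\Oh(\sqrt k)}=k^{\Oh(\sqrt k)}$ states, and is processed in time polynomial in this number and $n$.
\end{proof}

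\medskip\noindent\textbf{The Algorithm.}
On input $(P,\alpha,k)$, we proceed as follows.
\begin{enumerate}
\item If $G$ is disconnected, answer No. Otherwise, if the instance is not sparse, answer Yes.
\item Starting from $S=\emptyset$, add points to $S$ for as long as it can be kept a solution. If $|S|\ge k$, answer Yes. Otherwise, if $S=\emptyset$, answer No.
\item Compute $C$ by Lemma~\ref{lem:cand} and the optimum by Lemma~\ref{lem:dp}, and compare the optimum with $k$.
\end{enumerate}
Step 1 is correct by Lemma~\ref{lem:cell}. Since subsets of solutions are solutions, Step 2 finds an inclusion-maximal solution, which is empty only if no point is shrinkable. Thus the hypotheses of Lemma~\ref{lem:cand} hold in Step 3. Everything except the dynamic program takes polynomial time, and we have proved the main theorem.

\mainthm*

\section{Further Uses of Candidate Sets}\label{sec:further}

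\subsection{A Polynomial Kernel for \texorpdfstring{\Conn}{k-Shrinking to Connectivity}}

\begin{corollary}\label{cor:kernel}
For every fixed rational $\alpha\in(0,1)$, \Conn with rational coordinates has a polynomial kernel.
\end{corollary}

\begin{proof}
Unless Steps 1 and 2 decide the instance, compute $C$ and regard each component of $G-C$ as a single vertex. Each component has a neighbor in $C$, so by Observation~\ref{obs:sparse} there are $\Oh(k)$ vertices in all. For $R\subseteq C$, whether two of them are adjacent in $G_R$ depends only on which of the two belong to $R$. Recording this for all pairs gives an equivalent instance, with $\Oh(k^2)$ bits, of a problem in NP. Since \Conn is NP-hard~\cite[Section~9.1]{FGISZ}, this instance reduces back to it with a polynomial increase in size.
\end{proof}

\subsection{An FPT Algorithm for \texorpdfstring{\Acyc}{Min k-Shrinking to Acyclicity}}

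In this problem the disks are open, so $p$ and $q$ are adjacent when $|pq|<r(p)+r(q)$. An assignment $r\colon P\to[\alpha,1]$ is \emph{feasible} if at most $k$ radii differ from $1$ and the resulting graph is acyclic. The goal is to minimize $\sum_p(1-r(p))$. The degree bound, the use of longest edges and the linear constraints below come from~\cite{FGISZ}. We replace their annotated multigraph by a candidate set, and enumerate vertices of polytopes rather than sets of removed edges.

\begin{theorem}\label{thm:acyc}
\Acyc can be solved optimally in time $k^{\Oh(k)}\cdot n^{\Oh(1)}$.
\end{theorem}

\begin{proof}
Let $H$ be the graph for unit radii, $d$ its maximum degree, and $f$ the number of its edges outside a spanning forest. A cell with $k+3$ points always retains a triangle, and shrinking $k$ disks removes at most $kd$ edges. So the instance is infeasible unless $d\le81(k+2)$ and $f\le kd=\Oh(k^2)$.

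Repeatedly delete vertices of degree at most one, which lie on no cycle. Now $H$ has at most $f$ components and $\sum_v(\deg v-2)\le2f$. Let $B$ contain the vertices of degree at least three, and one vertex from each component that is a cycle. The degrees in $B$ sum to $\Oh(f)$, so $H-B$ consists of $\Oh(f)$ paths. A cycle meeting one of these paths contains all of it. Let $C$ contain $B$ and, for each path, its ends and the ends of one longest edge, if it has an edge. Then $|C|=\Oh(k^2)$.

Take an optimal $r$ and one of the paths, $Q$. If $r$ removes an edge $uv$ of $Q$, give the radii $r(u),r(v)$ to the ends of the chosen longest edge, and radius $1$ to the rest of $Q$. The longest edge is then absent, so no cycle meets $Q$. If $r$ removes no edge of $Q$, reset the inner vertices of $Q$ to radius $1$, which leaves the graph unchanged. Neither change increases the cost or the number of shrunken disks. So some optimal $r$ shrinks only a set $S\subseteq C$ of size at most $k$, and we try all $k^{\Oh(k)}$ such sets.

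For the right $S$, fix $x_q=1$ for $q\notin S$. Consider the polytope given by $\alpha\le x_p\le1$ for $p\in S$, and $x_p+x_q\le|pq|$ for the edges $pq$ removed by $r$. It contains $r$ and all its points are feasible, so one of its vertices is optimal. That vertex is the unique solution of $|S|$ of the $\Oh(k^2)$ equations
\[x_p=\alpha,\qquad x_p=1,\qquad x_p+x_q=|pq|\qquad(p\in S,\ pq\in E(H)).\]
We try all $k^{\Oh(k)}$ such systems and return the cheapest feasible assignment found, or report that there is none.
\end{proof}

\section{Conclusion and Future Research}\label{sec:concl}

A greedy solution is enough to locate an optimal solution of \Conn among $\Oh(k)$ disks. After that, planar separators take the place of the geometric grid-minor analysis. Two questions remain.
\begin{itemize}
\item \textbf{The logarithm in the exponent.} Can the problem be solved in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$? Our bound loses a logarithm both in the partitions and in the options of crowded cells.
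\item \textbf{Costs.} Does the approach extend to the cost version of the connectivity problem suggested in~\cite{FGISZ}, with radii ranging over $[\alpha,1]$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ACO} S.~An, K.~Cho, and E.~Oh, \emph{Faster algorithms for cycle hitting problems on disk graphs}, arXiv:2311.03665, 2023.

\bibitem{dBetal} M.~de Berg, H.~L. Bodlaender, S.~Kisfaludi-Bak, D.~Marx, and T.~C. van der Zanden, \emph{A framework for exponential-time-hypothesis-tight algorithms and lower bounds in geometric intersection graphs}, SIAM J. Comput., 49 (2020), pp.~1291--1331.

\bibitem{Bod} H.~L. Bodlaender, \emph{A partial $k$-arboretum of graphs with bounded treewidth}, Theoret. Comput. Sci., 209 (1998), pp.~1--45.

\bibitem{Book} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.

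\bibitem{DS} T.~Depian and F.~Sommer, \emph{Revisiting graph modification via disk scaling: From one radius to interval-based radii}, in ESA 2026, LIPIcs 388, Article 107. arXiv:2603.05358.

\bibitem{Eppstein} D.~Eppstein, \emph{Testing bipartiteness of geometric intersection graphs}, arXiv:cs/0307023, 2003.

\bibitem{FGISZ} F.~V. Fomin, P.~A. Golovach, T.~Inamdar, S.~Saurabh, and M.~Zehavi, \emph{Parameterized geometric graph modification with disk scaling}, in ITCS 2025, LIPIcs 325, Article 51. Numbering refers to the full version, arXiv:2411.13171.

\bibitem{FLPSZ} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, S.~Saurabh, and M.~Zehavi, \emph{Finding, hitting and packing cycles in subexponential time on unit disk graphs}, Discrete Comput. Geom., 62 (2019), pp.~879--911.

\bibitem{FLS} F.~V. Fomin, D.~Lokshtanov, and S.~Saurabh, \emph{Bidimensionality and geometric graphs}, in SODA 2012, pp.~1563--1575.

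\bibitem{IIM} H.~Imai, M.~Iri, and K.~Murota, \emph{Voronoi diagram in the Laguerre geometry and its applications}, SIAM J. Comput., 14 (1985), pp.~93--105.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math., 36 (1979), pp.~177--189.

\bibitem{Santi} P.~Santi, \emph{Topology control in wireless ad hoc and sensor networks}, ACM Comput. Surv., 37 (2005), pp.~164--194.

\end{thebibliography}

\end{document}
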